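\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\title{Sharp vertex-isoperimetric stability in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Harper's Theorem, a Hamming ball has the smallest vertex boundary among all subsets of the hypercube of its size. We prove a stability version of this fact with no restriction on the radius or on the size of the boundary. If a subset of $Q_n$ has the size of a ball of radius $k$, and its vertex boundary is at most $1+\lambda/k$ times the minimum, then it differs from such a ball in $O\big(\min\{\lambda,\sqrt{\lambda}\}\binom{n-1}{k}\big)$ vertices. With a logarithmic refinement for small $\lambda$, the bound is best possible up to a constant factor whenever it is non-trivial, $k\le n/2$ and $\lambda\ge C/n$. This extends theorems of Przykucki and Roberts and of Keevash and Long. We also obtain stability for sets of arbitrary size.
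\end{abstract}

\section{Introduction}\label{sec:intro}

The $n$-dimensional hypercube $Q_n$ is the graph on $\{0,1\}^n$ in which two vertices are adjacent when they disagree in a single co-ordinate. We write $Q_n$ also for its vertex set, and we identify vertices with subsets of $[n]=\{1,\dots,n\}$, so that the graph distance is $\dist(x,y)=|x\triangle y|$. Let $\Gamma^k(w)$ be the set of vertices at distance exactly $k$ from $w$. The \emph{Hamming ball} $B_k(w)$ consists of the vertices at distance at most $k$ from $w$, and has size $b_n(k)=\sum_{i\le k}\binom ni$. For $A\subseteq Q_n$, let $\Gamma(A)$ be the set of vertices having a neighbour in $A$. We call $N(A)=A\cup\Gamma(A)$ the \emph{closed neighbourhood} of $A$, and $N(A)\setminus A$ its \emph{vertex boundary}.

Sets of equal size are ordered \emph{lexicographically} by putting $x<_Ly$ if $\min(x\triangle y)\in x$. The \emph{simplicial ordering} of $Q_n$ lists the vertices by increasing size and breaks ties by $<_L$. Let $S_a$ be its initial segment of size $a$, and put $h_n(a)=|N(S_a)|$. The vertex-isoperimetric problem in the hypercube was solved by Harper \cite{Harper} (see also \cite[\S16]{Bol}).

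\begin{thm}\label{thm:harper}
Every $A\subseteq Q_n$ satisfies $|N(A)|\ge h_n(|A|)$.
\end{thm}

In particular, $|A|=b_n(k)$ implies $|N(A)|\ge b_n(k+1)$. How far may this bound be exceeded before $A$ ceases to resemble a ball, and how does the distance from a ball depend on the excess? Answers are known in two ranges. Przykucki and Roberts \cite{PR} studied sets with
\begin{equation}\label{eq:PR}
|A|=\binom nk\qquad\text{and}\qquad|\Gamma(A)|\le\binom n{k+1}+p\binom nk .
\end{equation}
They showed that for some $w$ only $O\big(pk\binom n{k-1}\big)$ vertices of $A$ lie outside $\Gamma^k(w)$, provided that $n$ is large, $k\le\frac{\log n}{3\log\log n}$, $k=O(p)$, and $pk^3/n$ is small enough. They also suggested that the factor $k$ in this estimate is unnecessary, at least when $k$ is small. Independently, Keevash and Long \cite[Theorem 1.1]{KL} proved a result which allows every radius, but needs the vertex boundary to be within a factor $1+O(1/n)$ of the minimum.

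\begin{thm}\label{thm:KL}
Let $\delta\in(0,1)$. If $A\subseteq Q_n$ has $|A|=b_n(k)$ and $|N(A)|\le b_n(k+1)+\frac{\delta}{1000n}\binom n{k+1}$, then $|A\triangle B_k(w)|\le\delta\binom{n-1}k$ for some $w\in Q_n$.
\end{thm}

Our main theorem covers every radius and every excess. With logarithms taken to base $e$, define
\[
\Phi_k(\lambda)=\begin{cases}\dfrac{\lambda}{\min\{k,\log(e/\lambda)\}}&\text{if }0<\lambda\le1,\\[3mm]\sqrt\lambda&\text{if }\lambda\ge1.\end{cases}
\]

\begin{thm}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $1\le k\le n-2$ and $\lambda>0$. If $A\subseteq Q_n$ satisfies
\begin{equation}\label{eq:hyp}
|A|=b_n(k)\qquad\text{and}\qquad|N(A)|\le b_n(k+1)+\frac\lambda k\binom n{k+1},
\end{equation}
then there is a vertex $w\in Q_n$ with
\[
|A\triangle B_k(w)|\le C\,\Phi_k(\lambda)\binom{n-1}k .
\]
\end{thm}

In all our statements and proofs, the constants implied by $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute. Those implied by $\Omega(\cdot)$ and $\Theta(\cdot)$ are positive.

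To compare with Theorem~\ref{thm:KL}, suppose that the vertex boundary of $A$ is $1+\eta$ times the minimum, so that $\lambda=\eta k$. Theorem~\ref{thm:main} gives $|A\triangle B_k(w)|=o(|A|)$ as soon as $\eta=o(1/k)$, in place of $\eta=o(1/n)$. The gain is greatest for dense sets. Since $\Phi_k(\lambda)\le\sqrt\lambda$, we always have the dimension-free bound
\[
|A\triangle B_k(w)|=O(\sqrt\eta\,2^n).
\]
For example, if $n$ is odd and $|A|=2^{n-1}$, then $\eta=o(1)$ already forces $A$ to agree with a ball on all but $o(2^n)$ vertices. The question of how large $\eta$ may be for dense sets goes back to \cite{KL}.

We next discuss sharpness. The distance from $A$ to a ball of the same size is trivially at most $2|A|$. Subject to this, the function $\Phi_k$ cannot be improved.

\begin{prop}\label{prop:sharp}
There are absolute constants $c,C>0$ for which the following holds. Let $n$ be sufficiently large, $1\le k\le n/2$ and $\lambda\ge Ck(k/n)^{\lceil k/2\rceil}$. Then some $A\subseteq Q_n$ satisfying \eqref{eq:hyp} has
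\[
|A\triangle B_k(w)|\ge c\min\left\{\Phi_k(\lambda)\binom{n-1}k,\,|A|\right\}\qquad\text{for every }w\in Q_n.
\]
\end{prop}

The lower bound imposed on $\lambda$ is always $O(1/n)$, and it decays at least exponentially in $k$. For the remaining values of $\lambda$, and indeed for all $k$ and all $\lambda$ below an absolute constant, our proof shows that the largest possible distance from a ball is attained exactly by a construction from \cite{KL}; see Section~\ref{sec:sharp}.

In the setting of Przykucki and Roberts we obtain a better bound, with no condition on $k$ and no upper bound on $p$.

\begin{cor}\label{cor:PR}
There is an absolute constant $C$ for which the following holds. Let $1\le k\le n$ and $p\ge1$. If $A\subseteq Q_n$ satisfies \eqref{eq:PR}, then there is a vertex $w\in Q_n$ with
\[
|A\setminus\Gamma^k(w)|\le C\left(1+\frac{k}{\log\big(2+n/(pk^2)\big)}\right)p\binom n{k-1}.
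\]
\end{cor}

This is sharp up to the value of $C$ whenever $p$ lies between a large absolute constant and $n/k^2$. Thus the factor $k$ in \cite{PR} can be removed when $k=O(\log(n/(pk^2)))$. On the other hand, a factor of order $k/\log k$ is needed when $k$ is large and $p$ has order $n/k^3$, a case which the hypotheses of \cite{PR} allow.

Most of our work goes into the following theorem about sets of any size. Its first part includes sets of size $\alpha\binom nk$, an extension proposed in \cite{PR}.

\begin{thm}\label{thm:general}
There is an absolute constant $C$ for which the following holds. Let $1\le k\le n-2$ and $\lambda\ge0$, and let $A\subseteq Q_n$ satisfy
\[
b_n(k-1)<|A|\le b_n(k)\qquad\text{and}\qquad|N(A)|\le h_n(|A|)+\frac\lambda k\binom n{k+1}.
\]
\begin{enumerate}
\item[(i)] If $k\le2n/5$, then $|A\setminus B_k(w)|\le C\big(\lambda+\frac kn\big)\binom nk^2/|A|$ for some $w\in Q_n$.
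\item[(ii)] For every $k$, we have $|A\triangle B_k(w)|\le C\sqrt{\lambda+1}\,\binom nk$ for some $w\in Q_n$.
\end{enumerate}
\end{thm}

For general sizes we do not attempt to describe $A$ more finely than this. Even the extremal sets need not be unique, as shown by R\"aty \cite{Raty} and by Keevash and Long \cite{KL}. The latter paper also determines the structure of sets whose boundary is extremely close to a Lov\'asz-type form of Harper's bound.

Stability for the edge boundary in the hypercube has been studied by, among others, Ellis \cite{Ellis}, Ellis, Keller and Lifshitz \cite{EKL}, and Keevash and Long \cite{KLedge}. The dense case of Theorem~\ref{thm:main} is a discrete counterpart of the dimension-free stability of half-spaces in Gaussian space, developed by Mossel and Neeman \cite{MN}, Eldan \cite{Eldan}, and Barchiesi, Brancolini and Julin \cite{BBJ}. We use none of these results, but we follow \cite{Eldan,BBJ} in measuring how far a set is from optimal through its centre of mass.

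In Section~\ref{sec:prelim} we collect lemmas on shadows, compressions and sections. We prove Theorem~\ref{thm:general} in Section~\ref{sec:general}, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:PR} in Section~\ref{sec:main}. Section~\ref{sec:sharp} contains the constructions.

Finally, let us make clear what we take from Keevash and Long \cite{KL}. The case of Theorem~\ref{thm:main} in which $k=\Omega(n)$ and $\lambda$ is small is essentially theirs, and we deduce it from Theorem~\ref{thm:KL}. The local estimate \eqref{eq:local} is also due to them, as is the idea of carrying such an estimate backwards along a sequence of compressions, which we use for Theorem~\ref{thm:general}(i). The proof of Theorem~\ref{thm:general}(ii) uses a different method.

\section{Preliminaries}\label{sec:prelim}

Let $[m]^{(r)}$ denote the family of $r$-element subsets of $[m]$. The \emph{density} of $\cF\subseteq[m]^{(r)}$ is $|\cF|/\binom mr$. Its \emph{shadow} $\partial\cF$ consists of the $(r-1)$-sets contained in a member of $\cF$, and its \emph{upper shadow} $\partial^+\cF$ consists of the $(r+1)$-sets containing a member of $\cF$. The \emph{sections} of $X\subseteq Q_d$ in direction $i$ are the sets $X_0,X_1\subseteq Q_{d-1}$ obtained by fixing the $i$th co-ordinate. The neighbourhood of a section is always taken in the smaller cube, so $|N(X)|\ge|N(X_0)|+|N(X_1)|$. Comparison with a geometric series gives
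\begin{equation}\label{eq:geometric}
b_n(k-1)\le\frac{5k}n\binom nk\quad\text{and}\quad b_n(k)\le3\binom nk\qquad\text{for }k\le2n/5.
\end{equation}

We use the Kruskal--Katona Theorem \cite{Katona,Kruskal} through the following consequence, due to Bollob\'as and Thomason \cite{BT}.

\begin{thm}\label{thm:BT}
If $\cG\subseteq[m]^{(r)}$ has density $\gamma>0$, where $1\le r\le m$, then $\partial\cG$ has density at least $\gamma^{1-1/r}$.
\end{thm}

For $r\ge1$ and $x\in[0,1]$ let $\phi_r(x)=1-(1-x)^{1+1/r}$. We have $\phi_r(0)=0$, $\phi_r(1)=1$, $\phi_r'(0)=1+1/r$ and $\phi_r''\le-1/r$. Hence, for $x,y\ge0$ with $x+y\le1$,
\begin{equation}\label{eq:phi}
x\le\phi_r(x)\le\Big(1+\frac1r\Big)x\qquad\text{and}\qquad\phi_r(x)+\phi_r(y)-\phi_r(x+y)\ge\frac{xy}r.
\end{equation}
Our first lemma shows that $\phi_r$ is an accurate approximation to the smallest upper shadow.

\begin{lem}\label{lem:shadow}
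Let $1\le r\le m-1$, let $\cF\subseteq[m]^{(r)}$ have density $\alpha>0$, and let $\alpha^+$ be the density of $\partial^+\cF$.
\begin{enumerate}
\item[(a)] We have $\alpha^+\ge\phi_r(\alpha)$ and $\alpha^+\ge\alpha^{1-1/(m-r)}$.
\item[(b)] If $\cF$ is an initial segment of $<_L$ and $r\le m-2$, then $\alpha^+\le\phi_r(\alpha)+\frac3{m-r-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Theorem~\ref{thm:BT} first to $[m]^{(r+1)}\setminus\partial^+\cF$, whose shadow is disjoint from $\cF$, and then to the family of complements of members of $\cF$.

For (b), let $L$ be the last member of $\cF$ and let $i=\min L-1$. Every $r$-set meeting $[i]$ lies in $\cF$, so $1-\alpha\le(1-i/m)^r$. This gives
\begin{equation}\label{eq:ibound}
(1-\alpha)i\le m(1-\alpha)\big(1-(1-\alpha)^{1/r}\big)=m(\phi_r(\alpha)-\alpha).
\end{equation}
Choose $T=\{t_1<\dots<t_{r+1}\}\in[m]^{(r+1)}$ and $j\in[r+1]$ uniformly and independently, and let $S=T\setminus\{t_j\}$. Then $\alpha^+-\alpha$ is the probability that $T\in\partial^+\cF$ and $S\notin\cF$. On this event we have $T\setminus\{t_{r+1}\}\le_LL<_LS$.

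If $j\ge2$, this forces $t_1,\dots,t_{j-1}$ to be the $j-1$ smallest elements of $L$. These values of $j$ therefore contribute at most
\[
\frac1{r+1}\sum_{j\ge2}\Big(\frac{r+1}m\Big)^{j-1}=\frac1{m-r-1}.
\]
If $j=1$, then the deleted element is at most $i+1$. Given $S$, the deleted element is uniform in $[m]\setminus S$, so this case contributes at most $(1-\alpha)(i+1)/(m-r)$. By \eqref{eq:ibound} and the bound $\phi_r(\alpha)-\alpha\le1/r$, this is at most $\phi_r(\alpha)-\alpha+2/(m-r)$.
\end{proof}

Suppose that $a=b_n(k-1)+\alpha\binom nk$ is an integer, where $0<\alpha\le1$ and $1\le k\le n-1$. Then $N(S_a)$ is the union of $B_k(\emptyset)$ and the upper shadow of a lexicographic initial segment of density $\alpha$. Thus Lemma~\ref{lem:shadow} gives
\begin{equation}\label{eq:h}
0\le h_n(a)-b_n(k)-\phi_k(\alpha)\binom n{k+1}\le\frac3{n-k-1}\binom n{k+1},
\end{equation}
where the upper bound requires $k\le n-2$.

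Next comes the local estimate of Keevash and Long \cite{KL}, together with an explicit consequence. Given $n$ and $k$, let $\sigma(D)$ be the size of the upper shadow of the first $D$ sets of $[n-1]^{(k)}$ in the order $<_L$.

\begin{lem}\label{lem:local}
Let $1\le k\le n-2$, let $B$ be a ball of radius $k$, and let $A\subseteq Q_n$. Suppose that $D=|A\setminus B|=\theta\binom{n-1}k$ with $0<\theta\le1$. Then
\begin{equation}\label{eq:local}
|N(A)|\ge h_n(|A|-D)+\sigma(D).
\end{equation}
If moreover $A$ satisfies \eqref{eq:hyp}, then $\theta\min\{k,\log(1/\theta)\}\le2\lambda$.
\end{lem}

\begin{proof}
We have $N(A\cup B)=N(A)\cup N(B)$ and $N(A\cap B)\subseteq N(A)\cap N(B)$. By Theorem~\ref{thm:harper},
\[
|N(A)|+b_n(k+1)\ge h_n(b_n(k)+D)+h_n(|A|-D).
\]
The first $D$ sets of $[n]^{(k+1)}$ all contain $1$, so $h_n(b_n(k)+D)=b_n(k+1)+\sigma(D)$. This proves \eqref{eq:local}.

Now assume \eqref{eq:hyp}. The segment $S_{|A|-D}$ includes all $k$-sets containing $1$ and a proportion $1-\theta$ of the other $k$-sets. Lemma~\ref{lem:shadow}(a) therefore gives
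\[
h_n(|A|-D)\ge b_n(k+1)-\theta^{1+1/k}\binom{n-1}{k+1}\quad\text{and}\quad\sigma(D)\ge\theta^{1-1/(n-k-1)}\binom{n-1}{k+1}.
\]
Put $L=\min\{k,\log(1/\theta)\}$. Using $e^x\ge1+x$ and $1-e^{-x}\ge\frac12\min\{1,x\}$ for $x\ge0$, we obtain
\[
\frac\lambda k\ge\frac{n-k-1}n\,\theta\big(\theta^{-1/(n-k-1)}-\theta^{1/k}\big)\ge\theta L\Big(\frac1n+\frac{n-k-1}{2kn}\Big)\ge\frac{\theta L}{2k}.\qedhere
\]
\end{proof}

The following lemma is extracted from Frankl and F\"uredi's proof of Harper's Theorem \cite{FF}. We include the argument because we need information about the individual steps.

\begin{lem}\label{lem:compress}
Let $A\subseteq Q_n$ with $|A|\le b_n(k)$. There are sets $A=A_0,A_1,\dots,A_T$, with $A_T\subseteq B_k(\emptyset)$, such that $|A_t|=|A|$ and $|N(A_t)|\le|N(A)|$ for all $t$, and such that for each $t<T$ some element of $[n]$ belongs to every member of $A_t\setminus A_{t+1}$.
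\end{lem}

\begin{proof}
Let $U,V\subseteq[n]$ be disjoint and write $W=U\cup V$. The set $C_{U,V}(X)$ is obtained from $X\subseteq Q_n$ by replacing $x$ with $x\triangle W$ whenever $x\in X$, $x\cap W=U$ and $x\triangle W\notin X$. Say that $(X,Y)$ is \emph{separated} if $\dist(x,y)\ge2$ for all $x\in X$ and $y\in Y$. Given such a pair, call $(U,V)$ \emph{active} if $|U|>|V|$ and the pair $(X',Y')=(C_{U,V}(X),C_{V,U}(Y))$ differs from $(X,Y)$.

We show that if $(U,V)$ is active with $|W|$ minimal, then $(X',Y')$ is separated. Suppose that $x\in X'$ and $y\in Y'$ have $\dist(x,y)\le1$. By symmetry (complement all vertices and exchange $X$ with $Y$) we may assume that $x\notin X$. Then $x\cap W=V$ and $x\triangle W\in X$. If $y\notin Y$ or $y\cap W=V$, then $y\triangle W\in Y$, which is impossible as $(X,Y)$ is separated. So $y\in Y$, and $y=x\triangle\{i\}$ for some $i\in W$. If $V=\emptyset$ let $P=\{i\}$, and otherwise let $P$ be a two-element set that contains $i$ and meets both $U$ and $V$. Either $W\setminus P$ is empty, or $|U\setminus P|>|V\setminus P|$ and the pair $(U\setminus P,V\setminus P)$ is inactive by minimality. In both cases $x\triangle P=(x\triangle W)\triangle(W\setminus P)$ lies in $X$. This is a contradiction, since $\dist(x\triangle P,y)\le1$.

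Start with $(X,Y)=(A,Q_n\setminus N(A))$, and apply minimal active pairs for as long as possible. The process ends because $\sum_{x\in X}|x|-\sum_{y\in Y}|y|$ decreases at each step. Let $A_0,\dots,A_T$ be the successive values of $X$. We always have $|N(X)|\le2^n-|Y|=|N(A)|$, and every vertex removed from $X$ in a step contains the non-empty set $U$. Finally, if $x\in A_T$ and $|z|<|x|$, then $z\in A_T$, because $(x\setminus z,z\setminus x)$ is inactive. As $|A_T|\le b_n(k)$, it follows that $A_T\subseteq B_k(\emptyset)$.
\end{proof}

For large radii we shall split the cube one co-ordinate at a time, in the spirit of the inductive proofs of Harper's Theorem and of Bobkov's inequality \cite{Bobkov}. For this we need a strictly concave substitute for $h_d$ which respects Pascal's rule exactly.

Extend $b_d$ from $\bZ$ to the real line by linear interpolation, where $\binom dj=0$ for $j<0$ and for $j>d$. Define $\ell_d$ on $[0,2^d]$ by $\ell_d(b_d(s))=b_d(s+1)$ for $-1\le s\le d$. On $[b_d(j-1),b_d(j)]$ this function has slope $(d-j)/(j+1)$, so it is concave. By \eqref{eq:phi} and \eqref{eq:h}, we have $h_d(a)\ge\ell_d(a)$ for all integers $1\le a\le2^d$, and
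\begin{equation}\label{eq:hl}
h_d(a)=\ell_d(a)+O\left(\frac1d\binom dj\right)\qquad\text{if }b_d(j-1)<a\le b_d(j)\text{ and }\frac d4\le j\le\frac{3d}4.
\end{equation}
Now let
\[
v_d(r)=\int_{r-1}^rb_d(s)\,ds .
\]
The derivative $q_d=v_d'$ is the linear interpolation of $j\mapsto\binom dj$. Hence $v_d$ is an increasing bijection from $[-1,d+1]$ to $[0,2^d]$. Pascal's rule gives
\begin{equation}\label{eq:pascal}
v_d(r)=v_{d-1}(r)+v_{d-1}(r-1).
\end{equation}
The \emph{radius} of $X\subseteq Q_d$ is the number $r\in[-1,d+1]$ with $v_d(r)=|X|$. We put
\[
\Delta(X)=|N(X)|-v_d(r+1)\qquad\text{and}\qquad E(X)=v_{d-1}(r)-v_{d-1}(r-1).
\]
One should think of $E(X)$ as the difference in size between the two sections of a ball of size $|X|$. We have $\ell_d(b_d(s))\ge b_d(s+1)$ for all real $s$, so Jensen's inequality gives $\ell_d(v_d(r))\ge v_d(r+1)$. Thus $\Delta(X)\ge0$ whenever $X$ is non-empty.

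The next lemma says that passing to sections can increase $\Delta$ only slightly, and that it decreases $\Delta$ if the sections are more balanced than those of a ball. We write $x_+=\max\{x,0\}$.

\begin{lem}\label{lem:step}
There are absolute constants $c_0,C_0>0$ such that the following holds for all sufficiently large $d$. Let $X\subseteq Q_d$ have radius $r\in[d/4,3d/4]$, and suppose that $\Delta(X)\le c_0E(X)$. Then the sections $X_0,X_1$ of $X$ in any direction are non-empty, and
\begin{align}
\Delta(X_0)+\Delta(X_1)+\frac1{C_0d}\Big(E(X)-\big||X_0|-|X_1|\big|\Big)_+&\le\Big(1+\frac{C_0}d\Big)\Delta(X),\label{eq:step1}\\
E(X_0)+E(X_1)&\ge E(X)-\frac{C_0}d\Delta(X).\label{eq:step2}
\end{align}
\end{lem}

\begin{proof}
Assume that $|X_0|\ge|X_1|$. Let $a_0=v_{d-1}(r)$, $a_1=v_{d-1}(r-1)$ and $E=E(X)=a_0-a_1$. By \eqref{eq:pascal} we may write $|X_0|=a_0-z$ and $|X_1|=a_1+z$, where $z\le E/2$. Note that $E-(|X_0|-|X_1|)=2z$. If $z<0$, then $X_0$ has radius greater than $r$, so
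\[
|N(X)|\ge|N(X_0)|+|X_0|\ge v_{d-1}(r+1)+v_{d-1}(r)-z=v_d(r+1)-z.
\]
In all cases, therefore, $z\ge-\Delta(X)\ge-c_0E$. For $s\in[r-2,r+1]$ we have $q_{d-1}(s)=\Theta(E)$. So if $c_0\le1$ is small enough, then $|X_0|$ and $|X_1|$ lie in the interval $P=[v_{d-1}(r-2),v_{d-1}(r+1)]$. In particular they are positive.

Define functions $L$ and $H$ on $P$ by
\[
L(v_{d-1}(s))=v_{d-1}(s+1),\qquad H(v_{d-1}(s))=v_{d-2}(s)-v_{d-2}(s-1).
\]
Writing $\gamma_m(s)=q_m(s+1)/q_m(s)$, we have
\[
L'(v_{d-1}(s))=\gamma_{d-1}(s),\qquad H'(v_{d-1}(s))=1-\frac2{1+\gamma_{d-2}(s-1)}.
\]
Let $\rho_j=(m-j)/(j+1)$. For an integer $j\in[m/5,4m/5]$ and $0<u<1$,
\[
\gamma_m(j+u)=\rho_j\frac{1-u+u\rho_{j+1}}{1-u+u\rho_j}=\Theta(1),\qquad-\gamma_m'(j+u)=\frac{\rho_j(\rho_j-\rho_{j+1})}{(1-u+u\rho_j)^2}=\Theta(1/m).
\]
So for $\Psi\in\{L,H\}$, the derivative $\Psi'$ is continuous on $P$, and $-\Psi''=\Theta(1/(dE))$ at all but finitely many points. Since $-E\le z\le E/2$, this yields
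\begin{equation}\label{eq:concave}
\begin{split}
\Psi(|X_0|)+\Psi(|X_1|)-\Psi(a_0)-\Psi(a_1)&=\int_0^z\big(\Psi'(a_1+t)-\Psi'(a_0-t)\big)\,dt\\
&=\Theta(1)\,\frac{z(E-z)}{dE}=\Theta(1)\,\frac zd .
\end{split}
\end{equation}
By \eqref{eq:pascal}, $L(a_0)+L(a_1)=v_d(r+1)$ and $H(a_0)+H(a_1)=E$. Also $\Delta(X_i)=|N(X_i)|-L(|X_i|)$ and $E(X_i)=H(|X_i|)$. Hence \eqref{eq:concave} gives
\[
\Delta(X)\ge\Delta(X_0)+\Delta(X_1)+\Theta(1)\frac zd,\qquad E(X_0)+E(X_1)=E+\Theta(1)\frac zd.
\]
These imply \eqref{eq:step1} and \eqref{eq:step2}: directly if $z\ge0$, and because $|z|\le\Delta(X)$ if $z<0$.
\end{proof}

For a finite set $I$, call $f:\{0,1\}^I\to\bZ$ a \emph{ranking} if it takes each value $t$ exactly $\binom{|I|}t$ times. The distance from a fixed vertex is an example. By Vandermonde's identity, if $f$ is a ranking of $\{0,1\}^I$, and $g_x$ is a ranking of $\{0,1\}^{I'}$ for each $x\in\{0,1\}^I$, where $I\cap I'=\emptyset$, then $(x,y)\mapsto f(x)+g_x(y)$ is a ranking of $\{0,1\}^{I\cup I'}$.

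\begin{lem}\label{lem:ranking}
Let $f$ and $g$ be rankings of $\{0,1\}^m$, let $0\le t\le m$ be an integer, and suppose that $f(y)\le t\le g(y)$ for all $y\in Y\subseteq\{0,1\}^m$. Then
\[
\frac{|Y|^2}{\binom mt}\le256\binom mt+32\sum_{y\in Y}\min\{t-f(y),\,g(y)-t\}.
\]
\end{lem}

\begin{proof}
Replacing $(f,g,t)$ by $(m-g,m-f,m-t)$ if necessary, assume that $t\le m/2$. Let $\tau=|Y|/\binom mt$. We may assume that $\tau>16$, and so $t\ge1$. Put $\rho=\binom mt/\binom m{t-1}>1$. By log-concavity, $\binom m{t+i}\le\rho^i\binom mt$ for all $i\in\bZ$. Summing over $i\le0$ gives $\tau\le\rho/(\rho-1)$, that is, $\rho\le1+1/(\tau-1)$.

Let $s=\lfloor\tau/8\rfloor\ge\tau/16$, so that $\rho^s\le e$. At most $s\binom mt$ points of $Y$ have $t-f(y)<s$, and at most $es\binom mt$ have $g(y)-t<s$. Together these make up at most half of $Y$. The sum in the statement is therefore at least $s|Y|/2\ge\tau^2\binom mt/32$.
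\end{proof}

Our last lemma expresses the fact that a random $k$-set meets two small blocks of co-ordinates in a roughly independent way.

\begin{lem}\label{lem:indep}
Let $n$ be sufficiently large, let $2n/5\le k\le3n/5$, and let $I,I'\subseteq[n]$ be disjoint with $|I|+|I'|\le n/9$. Choose $T\in[n]^{(k)}$ uniformly, and let $\xi=|T\cap I|$ and $\zeta=|T\cap I'|$. For integers $0\le s\le|I|$ and $0\le t\le|I'|$, the ratio
\[
R(s,t)=\frac{\bP(\xi=s)\,\bP(\zeta=t)}{\bP(\xi=s,\ \zeta=t)}
\]
is well defined, and $\bE\,R(\xi,\zeta)^2=O(1)$.
\end{lem}

\begin{proof}
Let $m=n-|I|-|I'|$, $p=k/n$ and $\pi_a(j)=\binom ajp^j(1-p)^{a-j}$. We always have $0<k-s-t<m$, so the denominator is positive, and
\[
R(s,t)=\frac{\binom{n-|I|}{k-s}\binom{n-|I'|}{k-t}}{\binom nk\binom m{k-s-t}}=\frac{\pi_{n-|I|}(k-s)\,\pi_{n-|I'|}(k-t)}{\pi_n(k)\,\pi_m(k-s-t)}.
\]
By Stirling's formula, both factors in the last numerator are $O(n^{-1/2})$, and $\pi_n(k)=\Omega(n^{-1/2})$. For $0<j<m$ and $x=j/m$, Stirling's formula and the inequality $\log y\le y-1$ give
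\[
\pi_m(j)\ge\Omega(n^{-1/2})\exp\Big(-mx\log\frac xp-m(1-x)\log\frac{1-x}{1-p}\Big)\ge\Omega(n^{-1/2})\exp\Big(-\frac{(j-pm)^2}{mp(1-p)}\Big).
\]
As $mp(1-p)\ge n/5$, we obtain $R(\xi,\zeta)^2=O(e^{10W^2/n})$, where $W=\xi+\zeta-p(n-m)$. Hoeffding's inequality for sampling without replacement \cite{Hoeffding} states that $\bP(|W|\ge y)\le2e^{-2y^2/(n-m)}$. This is at most $2e^{-18y^2/n}$, and the lemma follows by integrating.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

The two parts are proved separately. For part (i), we show that in a nearly extremal set of small radius every co-ordinate is heavily biased. This makes every step in Lemma~\ref{lem:compress} short. We also show that a nearly extremal set which is moderately close to a ball is very close to it. A sequence of short steps ending inside a ball must then have started very close to that ball.

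\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Write $M=\binom nk$, $M^+=\binom n{k+1}$, $\phi=\phi_k$ and $\eps=\lambda+k/n$. Define $\alpha$ and $\beta$ by $|A|=b_n(k-1)+\alpha M=\beta M$. We seek a ball $B$ of radius $k$ with $|A\setminus B|=O(\eps M/\beta)$.

Let $c>0$ be a sufficiently small absolute constant. If $\eps\ge c\beta^2$ then any ball will do, so assume that $\eps<c\beta^2$. By \eqref{eq:geometric} we have $\beta\le3$, so $k/n\le3c\beta\le9c$. Using \eqref{eq:geometric} again, $b_n(k-1)\le|A|/100$, and hence $0.99\beta\le\alpha\le\beta$.

Call $X\subseteq Q_n$ \emph{admissible} if $|X|=|A|$ and $|N(X)|\le|N(A)|$. By \eqref{eq:h}, every admissible $X$ satisfies
\begin{equation}\label{eq:admissible}
|N(X)|\le b_n(k)+\Big(\phi(\alpha)+\frac{4\eps}k\Big)M^+ .
\end{equation}
We use two claims, whose proofs are postponed.

\begin{claim}\label{claim:biased}
If $X$ is admissible, then in every direction one of its two sections has size at most $|A|/10$.
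\end{claim}

\begin{claim}\label{claim:gap}
Let $X$ be admissible and let $B$ be a ball of radius $k$. If $|X\setminus B|\le|A|/3$, then $|X\setminus B|=O(\eps M/\beta)$, and in particular $|X\setminus B|\le|A|/10$.
\end{claim}

After a translation of the cube, we may assume that each $i\in[n]$ lies in at most half of the members of $A$, and so in at most $|A|/10$ of them by Claim~\ref{claim:biased}. Let $A_0,\dots,A_T$ be given by Lemma~\ref{lem:compress}. All these sets are admissible. Suppose that each $i$ lies in at most $|A|/10$ members of $A_t$. Then
\begin{equation}\label{eq:short}
|A_{t+1}\setminus A_t|=|A_t\setminus A_{t+1}|\le|A|/10 .
\end{equation}
So each $i$ lies in at most $|A|/5$ members of $A_{t+1}$, and Claim~\ref{claim:biased} improves this to $|A|/10$. By induction, \eqref{eq:short} holds for all $t<T$.

Let $B=B_k(\emptyset)$, so that $A_T\setminus B$ is empty. If $|A_{t+1}\setminus B|\le|A|/10$, then $|A_t\setminus B|\le|A|/5$ by \eqref{eq:short}, and Claim~\ref{claim:gap} improves this to $|A|/10$. By backward induction, Claim~\ref{claim:gap} applies to $A_0=A$, which gives the result.
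\end{proof}

\begin{proof}[Proof of Claim \ref{claim:biased}]
Suppose that both sections $X_0,X_1$ are larger than $|A|/10$. Write $|X_i|=b_{n-1}(k-1)+\theta_i\binom{n-1}k$, so that $\theta_0,\theta_1\ge\beta/20$. Since $b_n(k)=2b_{n-1}(k-1)+\binom{n-1}k$, we have
\[
(1-\theta_0-\theta_1)\binom{n-1}k=b_n(k)-|A|=(1-\alpha)M\ge0.
\]
Apply Theorem~\ref{thm:harper} and \eqref{eq:h} to each section, and then use \eqref{eq:phi}. We get
\begin{align*}
|N(X)|&\ge2b_{n-1}(k)+\big(\phi(\theta_0)+\phi(\theta_1)\big)\binom{n-1}{k+1}\\
&\ge b_n(k+1)-(1-\theta_0-\theta_1)^{1+1/k}\binom{n-1}{k+1}+\frac{\theta_0\theta_1}k\binom{n-1}{k+1}.
\end{align*}
By Bernoulli's inequality, the subtracted term is
\[
(1-\alpha)^{1+1/k}M^+\Big(1+\frac k{n-k}\Big)^{1/k}\Big(1-\frac1{n-k}\Big)\le(1-\phi(\alpha))M^+.
\]
Comparing with \eqref{eq:admissible} and using $\binom{n-1}{k+1}\ge M^+/2$, we find that $\beta^2/400\le\theta_0\theta_1\le8\eps$. This contradicts $\eps<c\beta^2$.
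\end{proof}

\begin{proof}[Proof of Claim \ref{claim:gap}]
Let $D=|X\setminus B|=\theta M$, where we may assume that $D>0$. Then $\theta\le\beta/3\le1/2$ and $\alpha-\theta\ge\beta/2$. Put $\theta'=D/\binom{n-1}k=\theta n/(n-k)$, so that $\theta'\le3/4$ and $\theta'-\theta=O(k/n)$. On $[0,3/4]$, the function $\psi(x)=\phi(x)-x$ satisfies $0\le\psi\le1/k$ and $|\psi'|\le2/k$. By Lemma~\ref{lem:shadow}(a),
\[
\frac{\sigma(D)}{M^+}\ge\frac{n-k-1}n\,\phi(\theta')=\Big(1-\frac1{n-k}\Big)\theta+\Big(1-\frac{k+1}n\Big)\psi(\theta')\ge\phi(\theta)-O(1/n).
\]
By \eqref{eq:h} we also have $h_n(|X|-D)\ge b_n(k)+\phi(\alpha-\theta)M^+$. Now \eqref{eq:phi}, \eqref{eq:local} and \eqref{eq:admissible} give
\[
\frac{\theta(\alpha-\theta)}k\le\phi(\theta)+\phi(\alpha-\theta)-\phi(\alpha)\le\frac{4\eps}k+O(1/n)=O(\eps/k).
\]
Hence $\theta=O(\eps/\beta)$, with an implied constant that does not depend on $c$. As $\eps<c\beta^2$ and $c$ is small, we have $\theta\le\beta/10$.
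\end{proof}

We turn to part (ii). Here we reveal co-ordinates one by one, and use Lemma~\ref{lem:step} to show that on average each of them splits what remains of $A$ almost as unevenly as it would split a ball. This has two consequences once $[n]$ is divided into blocks. First, $A$ is close to a sublevel set of a sum of rankings, one for each block. Second, the ranking on a block may be replaced by the distance from a centre, although this centre depends on the co-ordinates in another block. Since two blocks are roughly independent, a single centre will do for each block, and these centres combine to give the centre of the ball.

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
Let $M=\binom nk$ and $K=(\lambda+1)M$. We seek a ball $B$ of radius $k$ with $|A\triangle B|=O(\sqrt{KM})$. By \eqref{eq:geometric}, if $k<2n/5$ then $A$ and $B$ have size at most $3M$, and if $k>3n/5$ then their complements do. So we may assume that $2n/5\le k\le3n/5$, and also that $n$ is large.

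Let $G=\sum_{x\in S_{|A|}}|x|$. For a ranking $F$ of $Q_n$, write $\{F\le k\}=\{x:F(x)\le k\}$, and define the \emph{excess} of $F$ to be $\ex(F)=\sum_{x\in A}F(x)-G$. Since $B_{k-1}(\emptyset)\subseteq S_{|A|}\subseteq B_k(\emptyset)$, we have $G-k|A|=\sum_{x\in\{F\le k\}}(F(x)-k)$. Therefore
\begin{equation}\label{eq:excess}
\ex(F)=\sum_{x\in A\triangle\{F\le k\}}|F(x)-k|\ge0.
\end{equation}
For $I\subseteq[n]$ and $i\notin I$, let
\[
\mu(I,i)=\sum_{y\in\{0,1\}^I}\ \min_{a\in\{0,1\}}\big|\{x\in A:x|_I=y,\ x_i=a\}\big| .
\]
This is the number of errors made on $A$ by the best prediction of $x_i$ from the restriction $x|_I$. We now state three claims, each of which is used in the proof of the next.

\begin{claim}\label{claim:predict}
For $m\le n/2$ and any distinct $i_1,\dots,i_m\in[n]$,
\[
\sum_{t=0}^{m-1}\mu(\{i_1,\dots,i_t\},i_{t+1})\le\frac mnG+O(K).
\]
\end{claim}

Fix integers $n_1,\dots,n_{20}\in\{\lfloor n/20\rfloor,\lceil n/20\rceil\}$ with sum $n$. Given a partition $[n]=I_1\cup\dots\cup I_{20}$ with $|I_j|=n_j$, we write $x^j=x|_{I_j}$, and we put $I_0=I_{20}$.

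\begin{claim}\label{claim:blocks}
There exist such a partition, rankings $f_j$ of $\{0,1\}^{I_j}$, and maps $u_j:\{0,1\}^{I_{j-1}}\to\{0,1\}^{I_j}$, for which the rankings
\[
F(x)=\sum_{i=1}^{20}f_i(x^i)\qquad\text{and}\qquad F_j(x)=\sum_{i\ne j}f_i(x^i)+\dist\big(x^j,u_j(x^{j-1})\big)\quad(1\le j\le20)
\]
all have excess $O(K)$.
\end{claim}

\begin{claim}\label{claim:centre}
In the setting of Claim~\ref{claim:blocks}, for each $j$ there is $w^j\in\{0,1\}^{I_j}$ with
\begin{equation}\label{eq:centre}
\sum_{t=0}^{n_j}\binom{n-n_j}{k-t}\big|\{y\in\{0,1\}^{I_j}:f_j(y)\le t<\dist(y,w^j)\}\big|=O(\sqrt{KM}).
\end{equation}
\end{claim}

Assuming these, we first compare $A$ with $\{F\le k\}$. Let $s=\lceil\sqrt{K/M}\rceil$. If $k\le n/2$, then $F$ takes each value $t\le k$ at most $M$ times. So $\{F\le k\}\setminus A$ has at most $sM$ points with $|F(x)-k|<s$, and by \eqref{eq:excess} it has at most $\ex(F)/s$ other points. If $k>n/2$, the same bounds hold for $A\setminus\{F\le k\}$. The sizes of these two differences are within $M$ of each other, so in both cases
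\begin{equation}\label{eq:AF}
|A\triangle\{F\le k\}|=O(\sqrt{KM}).
\end{equation}

Now let $w=(w^1,\dots,w^{20})$, and for $0\le j\le20$ consider the ranking
\[
H_j(x)=\sum_{1\le i\le j}\dist(x^i,w^i)+\sum_{j<i\le20}f_i(x^i).
\]
Then $H_0=F$ and $\{H_{20}\le k\}=B_k(w)$. The terms with $i\ne j$ are the same in $H_{j-1}$ and $H_j$, and their sum is a ranking of $\{0,1\}^{[n]\setminus I_j}$. Hence the size of $\{H_{j-1}\le k\}\setminus\{H_j\le k\}$ is exactly the left-hand side of \eqref{eq:centre}. All the sets $\{H_j\le k\}$ have the same size, so summing over $j$ gives $|\{F\le k\}\triangle B_k(w)|=O(\sqrt{KM})$. Together with \eqref{eq:AF}, this proves the theorem.
\end{proof}

It remains to prove the three claims.

\begin{proof}[Proof of Claim \ref{claim:predict}]
Call a subset of a cube \emph{regular} if it satisfies the hypotheses of Lemma~\ref{lem:step} in that cube. Let $\cP_0$ consist of $A$ alone. For $0\le t<m$, obtain $\cP_{t+1}$ from $\cP_t$ by replacing each regular member $X$ with its two sections $X_0,X_1$ in direction $i_{t+1}$, and keeping the other members unchanged. The members of $\cP_t$ are then non-empty subsets of pairwise disjoint subcubes of dimension at least $n/2$. Each regular member of $\cP_t$ arises from $A$ by fixing precisely the co-ordinates $i_1,\dots,i_t$. Put
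\[
\Delta_t=\sum_{X\in\cP_t}\Delta(X),\qquad E_t=\sum_{X\in\cP_t}E(X),\qquad Z_t=\sum_{\substack{X\in\cP_t\\ X\text{ regular}}}\Big(E(X)-\big||X_0|-|X_1|\big|\Big)_+ .
\]
Every term in these sums is non-negative. By Lemma~\ref{lem:step},
\[
\Delta_{t+1}+\frac{Z_t}{C_0n}\le\Big(1+\frac{2C_0}n\Big)\Delta_t\qquad\text{and}\qquad E_{t+1}\ge E_t-\frac{2C_0}n\Delta_t .
\]
The first inequality gives $\Delta_t\le e^{C_0}\Delta(A)$ for all $t\le m$. Summing each inequality over $t$ then gives
\[
\sum_{t<m}Z_t=O(n\Delta(A))\qquad\text{and}\qquad E_t\ge E(A)-O(\Delta(A)).
\]

Suppose that $X\in\cP_t$ is not regular, and that its subcube has dimension $d$. Then either $E(X)<\Delta(X)/c_0$, or the radius of $X$ is outside $[d/4,3d/4]$. In the latter case, the entropy bound for binomial coefficients gives $E(X)\le2^{0.9d}\le2^{d-n/20}$. The subcubes are disjoint and $M\ge2^{0.97n}/(n+1)$, so the members that are not regular contribute at most $\Delta_t/c_0+2^{0.95n}=O(\Delta(A)+M/n)$ to $E_t$. Consequently
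\[
|A|-2\mu(\{i_1,\dots,i_t\},i_{t+1})\ge\sum_{\substack{X\in\cP_t\\ X\text{ regular}}}\big||X_0|-|X_1|\big|\ge E(A)-Z_t-O(\Delta(A)+M/n).
\]
Let $r$ be the radius of $A$. By \eqref{eq:pascal} we have $|A|-E(A)=2v_{n-1}(r-1)$, and so
\begin{equation}\label{eq:sumbound}
\sum_{t=0}^{m-1}\mu(\{i_1,\dots,i_t\},i_{t+1})\le m\,v_{n-1}(r-1)+O(n\Delta(A)+M).
\end{equation}

We finish by estimating the right-hand side. As $|A|=\int_{r-1}^rb_n(s)\,ds$, we have $k-1\le r\le k+1$. So for $s\in[r-1,r]$, the value $b_n(s)$ lies in the interval $P=[b_n(k-2),b_n(k+1)]$, which has length $O(M)$. On $P$ the slope of $\ell_n$ varies by $O(1/n)$, so $\ell_n$ is within $O(M/n)$ of an affine function there. Thus
\[
v_n(r+1)=\int_{r-1}^r\ell_n(b_n(s))\,ds=\ell_n(|A|)+O(M/n).
\]
With \eqref{eq:hl} and our assumption on $|N(A)|$, this gives $\Delta(A)=O(K/n)$.

Similarly, define $g$ on $[0,2^n]$ by $g(b_n(s))=nb_{n-1}(s-1)$. Then $g(0)=0$, and $g$ has slope $j$ on $[b_n(j-1),b_n(j)]$. Hence $g(|A|)=G$, and $g$ is within $O(M)$ of an affine function on $P$. It follows that
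\[
n\,v_{n-1}(r-1)=\int_{r-1}^rg(b_n(s))\,ds=G+O(M).
\]
Substituting these two estimates into \eqref{eq:sumbound} proves the claim.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:blocks}]
Choose the partition uniformly at random, subject to $|I_j|=n_j$. List $I_j$ as $i_1<\dots<i_{n_j}$. For each $t<n_j$ and each assignment of the co-ordinates $i_1,\dots,i_t$, designate one value of the co-ordinate $i_{t+1}$ as the \emph{minority value}, choosing a value that attains the corresponding minimum in $\mu(\{i_1,\dots,i_t\},i_{t+1})$. For $y\in\{0,1\}^{I_j}$, let $f_j(y)$ be the number of co-ordinates at which $y$ takes the minority value, given its earlier co-ordinates. The set of these co-ordinates determines $y$, so $f_j$ is a ranking. By Claim~\ref{claim:predict},
\begin{equation}\label{eq:fj}
\sum_{x\in A}f_j(x^j)=\sum_{t=0}^{n_j-1}\mu(\{i_1,\dots,i_t\},i_{t+1})\le\frac{n_j}nG+O(K).
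\end{equation}
Summing over $j$ shows that $\ex(F)=O(K)$ for every partition.

Let $\bar\mu_t$ be the average of $\mu(I,i)$ over all pairs with $|I|=t$ and $i\notin I$. Enlarging $I$ cannot increase $\mu(I,i)$, so $\bar\mu_t$ is non-increasing in $t$. Take $m=\lfloor n/20\rfloor$ and average Claim~\ref{claim:predict} over all sequences $i_1,\dots,i_m$. This gives $\bar\mu_t\le(G+O(K))/n$ for all $t\ge m$.

For $z\in\{0,1\}^{I_{j-1}}$, define $u_j(z)$ by giving each co-ordinate of $I_j$ a most common value among the vertices $x\in A$ with $x^{j-1}=z$. Then
\[
\sum_{x\in A}\dist\big(x^j,u_j(x^{j-1})\big)=\sum_{i\in I_j}\mu(I_{j-1},i),
\]
and the expectation of the right-hand side is at most $n_j\bar\mu_m\le\frac{n_j}nG+O(K)$. Adding \eqref{eq:fj} for the other blocks, we get $\bE\ex(F_j)=O(K)$. So some partition has $\sum_j\ex(F_j)=O(K)$. Each term is non-negative by \eqref{eq:excess}, and the claim follows.
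\end{proof}

\begin{proof}[Proof of Claim \ref{claim:centre}]
For $u\in\{0,1\}^{I_j}$ and $0\le t\le n_j$, let
\[
\tau(u,t)=\binom{n_j}t^{-1}\big|\{y\in\{0,1\}^{I_j}:f_j(y)\le t<\dist(y,u)\}\big|.
\]
Let $X$ be chosen uniformly from the $M$ vertices with $F(X)=k$. Put $Z=X^{j-1}$, $\xi=f_{j-1}(Z)$ and $\zeta=f_j(X^j)$, where $f_0=f_{20}$. The left-hand side of \eqref{eq:centre} equals $M\,\bE\,\tau(w^j,\zeta)$.

Fix the co-ordinates of a vertex $x$ outside $I_j$, and let $t=k-\sum_{i\ne j}f_i(x^i)$. Exactly $\binom{n_j}t$ choices of $x^j$ give $F(x)=k$, and they all have $f_j(x^j)=t$. If $0\le t\le n_j$, apply Lemma~\ref{lem:ranking} with $f=f_j$, $g=\dist(\cdot,u_j(x^{j-1}))$ and $Y=\{y:f(y)\le t<g(y)\}$. Note that $t-f(x^j)=k-F(x)$ and $g(x^j)-t=F_j(x)-k$. Summing over all choices of the co-ordinates outside $I_j$, we obtain
\[
M\,\bE\,\tau(u_j(Z),\zeta)^2\le256M+32\sum_{x:\,F(x)\le k<F_j(x)}\min\{k-F(x),\,F_j(x)-k\}.
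\]
Consider a vertex $x$ in the last sum. By \eqref{eq:excess}, it contributes $k-F(x)$ to $\ex(F)$ if $x\notin A$, and it contributes $F_j(x)-k$ to $\ex(F_j)$ if $x\in A$. So the sum is $O(K)$, and
\begin{equation}\label{eq:second}
\bE\,\tau(u_j(Z),\zeta)^2=O(K/M).
\end{equation}

Since the $f_i$ are rankings, $(\xi,\zeta)$ has the distribution described in Lemma~\ref{lem:indep}, with $I=I_{j-1}$ and $I'=I_j$. Given $\xi$ and $\zeta$, the vector $Z$ is uniform on $f_{j-1}^{-1}(\xi)$. Hence
\[
\bP(Z=z)\,\bP(\zeta=t)=R(f_{j-1}(z),t)\,\bP(Z=z,\ \zeta=t)
\]
for all $z$ and $t$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:indep} and \eqref{eq:second},
\[
\sum_z\bP(Z=z)\,\bE\,\tau(u_j(z),\zeta)=\bE\big[R(\xi,\zeta)\,\tau(u_j(Z),\zeta)\big]=O\big(\sqrt{K/M}\big).
\]
So some $z$ has $\bE\,\tau(u_j(z),\zeta)=O(\sqrt{K/M})$, and we take $w^j=u_j(z)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

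When $\lambda$ is bounded away from zero, the result is essentially Theorem~\ref{thm:general}(ii). When $\lambda$ is small, we first find a ball that is reasonably close to $A$, and then let Lemma~\ref{lem:local} supply the precise bound.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M'=\binom{n-1}k$, and let $c>0$ be a sufficiently small absolute constant.

Suppose first that $\lambda\ge c^2$, so that $\Phi_k(\lambda)=\Omega(\sqrt{\lambda+1})$. If $k\le3n/5$, then $\binom nk\le\frac52M'$ and we are done by Theorem~\ref{thm:general}(ii). If $k>3n/5$, then by \eqref{eq:geometric} every ball $B$ of radius $k$ satisfies
\[
|A\triangle B|\le2b_n(n-k-1)\le6\binom n{k+1}\le10M'.
\]

Now suppose that $\lambda<c^2$. Then there is a ball $B$ of radius $k$ with
\begin{equation}\label{eq:rough}
|A\setminus B|\le M'/3 .
\end{equation}
Indeed, if $k\le cn$, then Theorem~\ref{thm:general}(i) gives a ball with $|A\setminus B|\le2Cc\binom nk$, which is at most $M'/3$. If $k>cn$, then $\lambda/k<c/n$, and we may apply Theorem~\ref{thm:KL} with $\delta=1/2$.

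Write $|A\setminus B|=\theta M'$, where we may assume that $\theta>0$. By Lemma~\ref{lem:local},
\[
\theta\min\{k,\log(1/\theta)\}\le2\lambda.
\]
The minimum is at least $1$ because $\theta\le1/3$, so $\theta\le2\lambda$. As $\lambda$ is small, this gives $\log(1/\theta)\ge\frac12\log(e/\lambda)$. Using the displayed inequality again, we get $\theta\le4\Phi_k(\lambda)$. Hence $|A\triangle B|=2\theta M'\le8\Phi_k(\lambda)M'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PR}]
Let $\lambda=8pk^2/n$. Since $pk\binom n{k-1}\ge\frac\lambda8\binom nk$, the statement is trivial when $\lambda$ is bounded away from zero. So assume that $\lambda$ is below a small absolute constant. Then $n$ is large and $k\le\sqrt n$.

At most $|A|\,b_n(k-1)\le n^{2k}<2^n$ vertices lie within distance $k-1$ of $A$, so some ball $B_{k-1}(z)$ is disjoint from $A$. The set $A'=A\cup B_{k-1}(z)$ has size $b_n(k)$, and
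\[
|N(A')\setminus A'|\le|\Gamma(A)|+\binom nk\le\binom n{k+1}+2p\binom nk\le\Big(1+\frac\lambda k\Big)\binom n{k+1}.
\]
Apply Theorem~\ref{thm:main} to $A'$. For the resulting vertex $w$, we have by \eqref{eq:geometric} that
\[
|A\setminus\Gamma^k(w)|\le|A'\setminus B_k(w)|+b_n(k-1)\le C\Big(\frac1k+\frac1{\log(e/\lambda)}\Big)\lambda\binom{n-1}k+3\binom n{k-1}.
\]
The corollary follows, since $\lambda\binom{n-1}k\le8pk\binom n{k-1}$ and $\log(e/\lambda)=\Theta\big(\log(2+n/(pk^2))\big)$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

We use two constructions, both based on examples in \cite{KL}. For small $\lambda$ we move part of the outer layer of a ball up by one layer. For large $\lambda$ we take a ball that ignores about $\lambda$ of the co-ordinates.

Write $M'=\binom{n-1}k$. For $0\le D\le M'/2$, let $J_D$ be obtained from $B_k(\emptyset)$ by deleting the last $D$ sets of $[n]^{(k)}$ and adding the first $D$ sets of $[n]^{(k+1)}$, in the order $<_L$. Let $\kappa(D)$ be the number of $(k+1)$-sets all of whose $k$-subsets are deleted. The added sets contain $1$ and the deleted sets do not, so
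\begin{equation}\label{eq:JD}
|N(J_D)|=h_n(b_n(k)-D)+\sigma(D)=b_n(k+1)+\sigma(D)-\kappa(D).
\end{equation}
Two distinct balls of radius $k$ differ in at least $2M'$ vertices, as one sees by comparing the sizes of their sections in a direction in which the centres disagree. Hence
\begin{equation}\label{eq:JDdist}
\min_w|J_D\triangle B_k(w)|=2D .
\end{equation}
By \eqref{eq:JD}, equality holds in \eqref{eq:local} for $J_D$. In view of \eqref{eq:rough}, this justifies a remark made in the introduction: for all $1\le k\le n-2$ and all sufficiently small $\lambda$, the largest distance from a ball allowed by \eqref{eq:hyp} is attained by some $J_D$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $n$ be large and $1\le k\le n/2$. The properties of the two constructions are recorded in the following claims.

\begin{claim}\label{claim:small}
Let $(k/n)^{\lceil k/2\rceil}\le\theta\le1/4$ and $L=\min\{k,\log(1/\theta)\}$. There is an integer $D\in[\theta M'/5,\,2\theta M']$ with $|N(J_D)|\le b_n(k+1)+O(\theta L/k)\binom n{k+1}$.
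\end{claim}

\begin{claim}\label{claim:large}
Suppose that $k\ge0.49n$. Let $m$ be an even integer with $2\le m\le n/100$ and $m(n-2k+1)^2\le n^2$. There is a set $A$ of size $b_n(k)$ such that $|N(A)|\le b_n(k+1)+O(m/n)\binom n{k+1}$ and $|A\triangle B_k(w)|=\Omega(\sqrt m\,M')$ for all $w$.
\end{claim}

Suppose first that $\lambda\le1$. Put $\theta=c_1\Phi_k(\lambda)$, where $c_1\le1/4$ is a small absolute constant. Since $\Phi_k(\lambda)\ge\lambda/k$, Claim~\ref{claim:small} applies if $C\ge1/c_1$. We have $\log(1/\theta)\le(2+\log(1/c_1))\log(e/\lambda)$, so $\theta L\le c_1(2+\log(1/c_1))\lambda$. Thus $J_D$ satisfies \eqref{eq:hyp} when $c_1$ is small enough, and \eqref{eq:JDdist} gives the required bound. For large $n$, this case includes $\lambda=1$.

Now suppose that $\lambda>1$, and let $\omega=b_n(k)/M'\le2b_n(k)/\binom nk$. We need a set at distance $\Omega(\min\{\sqrt\lambda,\omega\}M')$ from every ball of radius $k$. Comparison with a geometric series gives $\omega\le2n/(n-2k+1)$. Also $\omega=O(\sqrt n)$, because $b_n(k)/\binom nk$ increases with $k$ and is $O(\sqrt n)$ at $k=\lfloor n/2\rfloor$. Let $m=2\lfloor c_2\min\{\lambda,\omega^2\}\rfloor$, where $c_2$ is a small absolute constant. If $m=0$, then the set found for $\lambda=1$ suffices. Otherwise $\omega^2\ge1/c_2$, and the two upper bounds on $\omega$ show that the hypotheses of Claim~\ref{claim:large} hold. The set it provides satisfies \eqref{eq:hyp} because $m\le2c_2\lambda$. It is far enough from every ball because $m\ge c_2\min\{\lambda,\omega^2\}$.
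\end{proof}

\begin{proof}[Proof of Claim \ref{claim:small}]
Note that $L\ge1$. We first choose $D$ in the stated range so that
\begin{equation}\label{eq:kappa}
\kappa(D)\ge\big(1-O(L/k)\big)D\,\frac{n-k-1}{k+1}.
\end{equation}
If $L>k/4$, then \eqref{eq:kappa} is trivial, and we take $D=\lceil\theta M'\rceil$. This lies in the stated range because $\theta M'\ge(1-1/n)^k\ge1/2$. Otherwise $L=\log(1/\theta)\le k/4$. Let $x$ be the largest integer with $\binom xk\le\theta M'$, and take $D=\binom xk$. Then $\theta<\big(\frac{x+1}{n-1}\big)^k$, so $x+1\ge(1-L/k)(n-1)\ge\frac34(n-1)$. It follows that $D=\big(1-\frac k{x+1}\big)\binom{x+1}k\ge\theta M'/5$. The deleted sets are the $k$-subsets of an $x$-set, so $\kappa(D)=D\frac{x-k}{k+1}$, and \eqref{eq:kappa} holds.

To bound $\sigma(D)$, let $j$ be the largest integer with $0\le j\le\lceil k/2\rceil-1$ and $D\le\binom{n-1-j}{k-j}$. Put $m=n-1-j$ and $r=k-j\ge k/2$. The first $D$ sets of $[n-1]^{(k)}$ all contain $[j]$. Removing $[j]$ from them leaves a copy of a lexicographic initial segment of $[m]^{(r)}$, whose density $\alpha$ satisfies
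\[
1\ge\alpha=D\Big/\binom mr\ge\frac\theta5\Big(\frac{n-1}k\Big)^j.
\]
This shows that $j=O(L)$. It also shows that $\alpha=\Omega(k/n)$ if $j=\lceil k/2\rceil-1$. For smaller $j$, maximality gives $\alpha>r/m$, so again $\alpha=\Omega(k/n)$. By Lemma~\ref{lem:shadow}(b) and \eqref{eq:phi},
\[
\sigma(D)\le\big(1+O(1/k)\big)\alpha\binom m{r+1}=\big(1+O(L/k)\big)D\,\frac{n-k-1}{k+1}.
\]
The claim now follows from \eqref{eq:JD} and \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:large}]
Let $d=n-m$, $k_0=k-m/2$, $M_0=\binom d{k_0}$ and $\rho_j=(d-j)/(j+1)$. Our hypotheses give $\rho_{k_0}=e^{O(1/\sqrt m)}$, and $\rho_{k_0+i}=\rho_{k_0}+O(|i|/n)=\Theta(1)$ for $|i|\le m$. Using log-concavity for the first estimate, we get
\begin{equation}\label{eq:layers}
\binom d{k_0+i}\le e^{O(|i|/\sqrt m)}M_0\ \text{ for all }i,\qquad\binom d{k_0+i}=\Theta(M_0)\ \text{ for }|i|\le\sqrt m .
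\end{equation}
Moreover $2^mM_0=\Theta\big(\binom nk\big)$, since each factor in the product
\[
2^mM_0\Big/\binom nk=\prod_{i=0}^{m/2-1}\frac{(n-2i)^2-(n-2k)^2}{(n-2i)(n-2i-1)}
\]
is $e^{O(1/m)}$.

Let $s=2^{-m}b_n(k)$, let $S$ be the simplicial initial segment of $Q_d$ of size $\lceil s\rceil$, and let $A^*=S\times Q_m$. Obtain a set $A$ of size $b_n(k)$ by deleting fewer than $2^m$ vertices from $A^*$.

Let $Y$ be a random variable such that $Y+m/2$ is binomial with parameters $m$ and $1/2$. Then $b_n(k+i)=2^m\,\bE\,b_d(k_0+i+Y)$ for every integer $i$. By concavity, $\ell_d$ lies below the affine function $T(a)=b_d(k_0+1)+\rho_{k_0}(a-b_d(k_0))$. For integers $|y|\le m/2$, comparing slopes and using \eqref{eq:layers} gives
\[
T(b_d(k_0+y))-b_d(k_0+1+y)\le O(y^2/n)\,e^{O(|y|/\sqrt m)}M_0 .
\]
Put $y=Y$ and take expectations, using $\bP(|Y|\ge t)\le2e^{-2t^2/m}$. We obtain
\[
2^m\ell_d(s)\le2^mT(s)\le b_n(k+1)+O(m/n)\binom n{k+1}.
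\]
The integer $j$ with $b_d(j-1)<s\le b_d(j)$ satisfies $|j-k_0|\le m/2$, and $\ell_d(s)-s$ lies between $\binom dj$ and $\binom d{j+1}$. So \eqref{eq:hl} gives $h_d(\lceil s\rceil)-s\le(1+O(1/n))(\ell_d(s)-s)$. Since $|N(A)|\le2^mh_d(\lceil s\rceil)$, the bound on $|N(A)|$ follows.

Finally, let $B$ be any ball of radius $k$, and let $B'$ be its image when the last $m$ co-ordinates are flipped. This map preserves $A^*$, so $|B\triangle B'|\le2|A^*\triangle B|\le2|A\triangle B|+2^{m+1}$. On the other hand, by \eqref{eq:layers},
\begin{align*}
|B\triangle B'|&=2^m\,\bE\big[b_d(k_0+|Y|)-b_d(k_0-|Y|)\big]\\
&=\Omega\big(2^mM_0\,\bE\min\{|Y|,\sqrt m\}\big)=\Omega(\sqrt m\,M').
\end{align*}
The term $2^{m+1}\le2^{1+n/100}$ is negligible in comparison, which proves the claim.
\end{proof}

The sharpness of Corollary~\ref{cor:PR} follows from the first construction. Let $p$ be at least a large absolute constant, with $pk^2\le n$. Take the set $J_D$ found above for $\lambda=pk^2/(2n)$, and let $A=J_D\setminus B_{k-1}(\emptyset)$. Then $|A|=\binom nk$, and by \eqref{eq:geometric} we have $|\Gamma(A)|\le|N(J_D)|\le\binom n{k+1}+(3+p/2)\binom nk$. So \eqref{eq:PR} holds. For every $w$, \eqref{eq:JDdist} gives
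\[
|A\setminus\Gamma^k(w)|\ge D-b_n(k-1)\ge\Omega\big(\Phi_k(\lambda)M'\big)-3\binom n{k-1},
\]
which has the same order as the bound in Corollary~\ref{cor:PR}.

\end{document}
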